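\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\trk}{trk}
\DeclareMathOperator{\ttr}{ttr}
\DeclareMathOperator{\Span}{span}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{Decoding Roth tensor codes to half the designed distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm that decodes Roth tensor codes of every order, over every finite field, up to half their designed tensor-rank distance. For the product of $m$ Gabidulin codes of distance $d$, it raises the radius $\lfloor (d-1)/2\rfloor$ of Byrne, Couvreur and Fran\c{c}ois to $\lfloor m(d-1)/2\rfloor$. We prove that this is optimal when $q\ge m(d-1)$. The algorithm also applies to Roth's original codes, whose known decoders were exponential in the radius. We further replace the sum in the radical decoding criterion of Byrne et al.\ by a maximum. Finally, for every fixed order we construct efficiently decodable codes that correct tensor rank $t$ with redundancy $O(nt^2(1+\log_q t))$. In the codes of Forbes and Shpilka, the exponent of $t$ grows with the order.
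\end{abstract}

\section{Introduction}

\subsection{The codes}

Let $F=\mathbb F_q$ and $L=\mathbb F_{q^n}$, and let $n,m\ge2$. Write $[n]=\{1,\dots,n\}$, $\N=\{0,1,\dots\}$ and $|\nu|=\sum_j\nu_j$. Expanding entries in a basis of $L/F$ identifies an array $E\in L^{[n]^m}$ with a tensor of order $m+1$ over $F$. Its tensor rank $\trk E$ is the least $\tau$ for which one can write
\begin{equation}\label{eq:dec}
E[x_1,\dots,x_m]=\sum_{k=1}^{\tau}c_k\prod_{j=1}^m a_{jk}[x_j],\qquad c_k\in L,\quad a_{jk}\in F^n .
\end{equation}
The \emph{redundancy} of a code is its codimension over $F$.

Fix a basis $\alpha$ of $L/F$, with trace-dual basis $\beta$. For a nonempty set $\cS\subseteq\{0,\dots,n-1\}^m$, the \emph{Roth tensor code} $\cC(\cS)$ of \cite{BCF} consists of the arrays
\[
\bigl(f(\alpha_{x_1},\dots,\alpha_{x_m})\bigr)_{x\in[n]^m},\qquad
f=\sum_{s\in\cS}f_sX_1^{q^{s_1}}\cdots X_m^{q^{s_m}},\quad f_s\in L .
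\]
Reading $s$ modulo $n$, put
\[
\widehat R(s)=\sum_{x\in[n]^m}R[x]\prod_{j=1}^m\beta_{x_j}^{q^{s_j}} .
\]
The sum $\sum_x\alpha_x^{q^i}\beta_x^{q^j}$ is $1$ if $i\equiv j \pmod n$ and $0$ otherwise. Hence $\cC(\cS)$ is defined by the checks $\widehat R(s)=0$ for $s\notin\cS$.

We say that $\cS$ has \emph{designed distance} $\delta$ if there are $\omega\in\mathbb Z^m$ and an integer $\eta$ coprime to $n$ such that
\begin{equation}\label{eq:design}
(\omega+\eta\nu)\bmod n\notin\cS\qquad\text{for all }\nu\in\N^m\text{ with }|\nu|\le\delta-2 .
\end{equation}
Reduction modulo $n$ does not increase $|\nu|$. So the choices $(\omega,\eta)=(0,1)$ and $(\omega,\eta)=((-1,\dots,-1),-1)$ give the designed distances
\[
\delta^+(\cS)=1+\min_{s\in\cS}|s|,\qquad \delta^-(\cS)=m(n-1)+1-\max_{s\in\cS}|s| .
\]
There are two main families.
\begin{itemize}
\item The \emph{product code} $\cP_m=\cC(\{0,\dots,\mu\}^m)$ is the $m$-th tensor power of the Gabidulin code $\cP_1$, which has rank distance $d=n-\mu$ \cite{Gab}. It has $\delta^-=m(d-1)+1$.
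\item For $2\le\delta\le m(n-1)+1$, the code $\cR_m(\delta)=\cC(\{s:|s|\ge\delta-1\})$ has $\delta^+=\delta$ and redundancy at most $n\binom{\delta+m-2}{m}$.
\end{itemize}
Roth's original code $\cC(n,\delta,3;q)$ \cite{Roth} keeps those checks $(i,j)$ of $\cR_2(\delta)$ for which there is a $q$-ary linear $[\delta-1,i+1]$ code of Hamming distance at least $j+1$; see \cite[\S3.2]{BCF}. If $q\ge\delta-2$, extended Reed--Solomon codes show that no check is dropped, so $\cC(n,\delta,3;q)=\cR_2(\delta)$.

\subsection{Best previous results}

Roth \cite{Roth} proved that $\cC(n,\delta,3;q)$ has distance at least $\delta$, and gave decoders for errors of rank one and two. Their extension to larger ranks takes time exponential in the radius. He left open the problem of decoding any prescribed number of errors efficiently.

Byrne, Couvreur and Fran\c{c}ois \cite[\S\S4.3, 5.4, 6]{BCF} decode $\cP_m$ in polynomial time when
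\begin{equation}\label{eq:old1}
\trk E\le\lfloor (d-1)/2\rfloor .
\end{equation}
Let $w_0(E)$ be the dimension of the $F$-span of the entries of $E$. For $1\le j\le m$, let $w_j(E)$ be the dimension of the $F$-span of the $n$ slices obtained by fixing $x_j$. Their radical decoder corrects every $E$ with
\begin{equation}\label{eq:old2}
w_0(E)+\min_{j\ge1}w_j(E)\le d-1 .
\end{equation}
Their extensions to larger radii are probabilistic or heuristic. They prove that $\cP_2$ has distance at least $2d-1$, and leave the exact value open. Their algorithms correct no errors in Roth's original codes \cite[\S5.1]{BCF}.

Forbes and Shpilka \cite{FS} answered Roth's question for a different family of codes. Their codes correct tensor rank $t$ efficiently, with redundancy $O(mn(2t)^{\lceil\log_2(m+1)\rceil})$ over large fields and a further factor $O(m\log(mn))$ over small fields.

Polynomial-size identity tests for noncommutative algebraic branching programs were found in 2026; see \cite{HD,EM} and the references there. Over the fields they cover, such tests give subspaces of codimension $\mathrm{poly}(m,n,t)$ with no nonzero tensor of rank at most $2t$. We do not claim that qualitative fact as new.

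\subsection{New results}

An \emph{operation} means an arithmetic operation in $L$ or an application of a power of the Frobenius map.

\begin{theorem}\label{A}
Let $\cS$ have designed distance $\delta$, with $\omega,\eta$ given, and put $t=\lfloor(\delta-1)/2\rfloor$. A deterministic algorithm corrects every error of tensor rank at most $t$ in $\cC(\cS)$, using $O(mn^m(n+t^2))$ operations. In particular, the following radii are achieved in polynomial time.
\begin{enumerate}
\item[(i)] $\lfloor m(d-1)/2\rfloor$ for $\cP_m$, for every $q$.
\item[(ii)] $\lfloor(\delta-1)/2\rfloor$ for $\cR_m(\delta)$, for every $q$. This includes $\cC(n,\delta,3;q)$ when $q\ge\delta-2$.
\item[(iii)] $\lfloor(1-\kappa)\delta/2\rfloor$ for $\cC(n,\delta,3;q)$, for every $q$, where $\kappa=\log_q(2-1/q)$.
\end{enumerate}
\end{theorem}

Up to rounding, part (i) multiplies the radius \eqref{eq:old1} by $m$ on the same code. For tensors of order three the radius becomes $d-1$. Over large enough fields, no decoder can do better.

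\begin{theorem}\label{B}
Suppose that $\cS$ is closed upwards in $\{0,\dots,n-1\}^m$ and $\delta=\delta^+(\cS)$, or that it is closed downwards and $\delta=\delta^-(\cS)$. If $q\ge\delta-1$, then $\cC(\cS)$ has minimum tensor-rank distance exactly $\delta$. In particular, $\cP_m$ has distance exactly $m(d-1)+1$ when $q\ge m(d-1)$.
\end{theorem}

Next we replace the sum in \eqref{eq:old2} by a maximum.

\begin{theorem}\label{C}
For every $q$, a deterministic polynomial-time algorithm for $\cP_m$ corrects every error $E$ for which at least two of $w_0(E),\dots,w_m(E)$ are at most $d-1$. In particular, it suffices that
\[
\max\Bigl\{w_0(E),\ \min_{j\ge1}w_j(E)\Bigr\}\le d-1 .
\]
In the first statement, $d-1$ cannot be replaced by $d$. If $d\ge2$, ``two'' cannot be replaced by ``one''.
\end{theorem}

For higher orders, the redundancy can be reduced by taking linear combinations of Roth's checks. Write $E$ as an $F$-tensor $E[x_0,x_1,\dots,x_m]$, where $x_0$ indexes the coordinates in $L$. Its \emph{tensor-train rank} $\ttr E$ is the maximum, over $0\le l<m$, of the rank of the matrix with rows $(x_0,\dots,x_l)$ and columns $(x_{l+1},\dots,x_m)$. Clearly $\ttr E\le\trk E$.

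\begin{theorem}\label{D}
Let $t\ge1$, and let $e$ be the least integer with $q^e>\binom{mt+2}{2}+1$. Given a primitive element of $\mathbb F_{q^{en}}$, one can construct a linear code in $(F^n)^{\otimes(m+1)}$ of redundancy at most
\[
en\binom{m(2t-1)+3}{2}=O(e\,m^2nt^2)
\]
and correct every error with $\ttr E\le t$, hence every error with $\trk E\le t$. Construction and decoding are deterministic and take time polynomial in $n^m$, $t$ and $\log q$.

Conversely, if $t\le n$, every linear code that corrects all errors with $\ttr E\le t$ has redundancy at least $(m-1)(n-1)t^2$.
\end{theorem}

This lowers the exponent of $t$ in \cite{FS} from $\lceil\log_2(m+1)\rceil$ to $2$, an improvement for every order $m+1\ge5$. The contribution here is the decoder together with this redundancy, over every finite field.

\paragraph{Limitations.} For $q<\delta-1$ the true distance may exceed $\delta$, and we do not claim that the radius in Theorem~\ref{A} is optimal. When Roth's definition drops checks, part (iii) reaches only a fraction $1-\kappa$ of $\delta/2$. This fraction is about $0.415$ for $q=2$ and tends to $1$ as $q$ grows. Theorem~\ref{D} is within a factor $O(em)$ of optimal for tensor-train rank; no such claim is made for tensor rank.

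\section{Proof of Theorem \ref{A}}\label{sec:A}

We invert the syndrome transform one mode at a time, by solving a linear key equation in each mode. Each mode uses up some of the known syndromes. We bound this loss by the increase in dimension of a subspace of $L^{\tau}$, so the losses telescope to at most $t-1$, whatever the number of modes. The decomposition \eqref{eq:dec} is used only in the analysis and is never computed.

\subsection{Syndromes and two lemmas}

Take $\omega,\eta$ as in \eqref{eq:design}. Let $\sigma(y)=y^{q^\eta}$, a generator of $\mathrm{Gal}(L/F)$, and let $\beta_{j,x}=\beta_x^{q^{\omega_j}}$. Each matrix
\[
M_j=\bigl(\sigma^i(\beta_{j,x})\bigr)_{0\le i<n,\ x\in[n]}
\]
is a row permutation of the Moore matrix of $\beta$, so it is invertible. For $0\le l\le m$, $x\in[n]^l$ and $\nu=(\nu_{l+1},\dots,\nu_m)\in\N^{m-l}$, define
\[
T_l(x;\nu)=\sum_{y_{l+1},\dots,y_m}E[x,y_{l+1},\dots,y_m]\prod_{j>l}\sigma^{\nu_j}(\beta_{j,y_j}).
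\]
Then $T_m=E$ and $T_0(\nu)=\widehat E(\omega+\eta\nu)$. By \eqref{eq:design}, a received word $R=C+E$ with $C\in\cC(\cS)$ reveals $T_0(\nu)$ for all $|\nu|\le 2t-1$.

We may assume $t\ge1$. If $E=0$, the algorithm below returns $0$. So let $E\ne0$, and fix a shortest decomposition \eqref{eq:dec}, of length $\tau$.

On $L^\tau$, let products and $\sigma$ act coordinatewise. Write $\langle\cdot,\cdot\rangle$ for the standard bilinear form and $\mathbf 1$ for the all-ones vector. Put
\[
c=(c_k)_k,\qquad a_j[x]=(a_{jk}[x])_k\in F^\tau,\qquad b_j=\sum_{x\in[n]}\beta_{j,x}\,a_j[x].
\]
No summand of \eqref{eq:dec} is zero, so $c$ and the $b_j$ have no zero coordinate. Since $M_j$ is invertible,
\begin{equation}\label{eq:span}
\Span_L\{\sigma^i(b_j):i\ge0\}=\Span_L\{a_j[x]:x\in[n]\}.
\end{equation}
With $p(x)=\prod_{j\le l}a_j[x_j]\in F^\tau$ and $b^\nu=\prod_{j>l}\sigma^{\nu_j}(b_j)$, we have
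\begin{equation}\label{eq:T}
T_l(x;\nu)=\langle p(x),\,c\,b^\nu\rangle .
\end{equation}

For a subspace $W\subseteq L^\tau$, let $\overline W$ be the smallest $\sigma$-stable subspace containing $W$. The first lemma is standard. The same argument underlies the skew Roos bound \cite{ALN}; see \cite{Mun} for decoders that use several syndrome sequences in that setting.

\begin{lemma}\label{grow}
If $k\ge\dim\overline W-\dim W$, then $\overline W=\sum_{i=0}^k\sigma^iW=\sum_{i=0}^k\sigma^{-i}W$. In particular, if $A$ is $\sigma$-stable and $b$ has no zero coordinate, then
\[
\overline{Ab}=\sum_{i=0}^{\dim\overline{Ab}-\dim A}A\,\sigma^i(b).
\]
\end{lemma}

\begin{proof}
If two consecutive terms of the chain $W\subseteq W+\sigma W\subseteq\cdots$ are equal, that term is $\sigma$-stable and equals $\overline W$. Until then, each step raises the dimension. The same holds for $\sigma^{-1}$, which has the same stable subspaces. For the last claim, use $\dim Ab=\dim A$ and $\sigma^i(Ab)=A\sigma^i(b)$.
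\end{proof}

\begin{lemma}\label{test}
Fix $0\le l\le m$ and let $Q=\Span_L\{b^\nu:\nu\in\N^{m-l}\}$.
\begin{enumerate}
\item[(a)] $Q$ is spanned by the $b^\nu$ with $|\nu|\le\dim Q-1$.
\item[(b)] If a vector is orthogonal to $\sigma^{-s}(cb^\nu)$ for all $(s,\nu)\in\N\times\N^{m-l}$ with $s+|\nu|\le\tau-1$, then it is orthogonal to $\sigma^{-s}(cb^\nu)$ for all $(s,\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q_l=L\mathbf 1$ and $Q_j=\overline{Q_{j-1}b_j}$ for $j>l$, so that $Q_m=Q$. By Lemma~\ref{grow}, $Q$ is spanned by the $b^\nu$ with $\nu_j\le\dim Q_j-\dim Q_{j-1}$ for all $j>l$. Summing over $j$ gives (a).

Since $\dim cQ=\dim Q$, Lemma~\ref{grow} shows that $\overline{cQ}$ is the sum of the spaces $\sigma^{-s}(cQ)$ with $0\le s\le\tau-\dim Q$. By (a), it is therefore spanned by the vectors $\sigma^{-s}(cb^\nu)$ with $s+|\nu|\le\tau-1$. It contains every $\sigma^{-s}(cb^\nu)$, which proves (b).
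\end{proof}

\subsection{The algorithm}

Set $D_0=2t-1$. At the start of round $l$, for $l=1,\dots,m$, we know $T_{l-1}(x;i,\nu)$ for all $x\in[n]^{l-1}$ and all $(i,\nu)\in\N\times\N^{m-l}$ with $i+|\nu|\le D_{l-1}$. Define row vectors
\[
\rho(x,i)=\Bigl(\sigma^{-s}\bigl(T_{l-1}(x;i+s,\nu)\bigr)\Bigr)_{(s,\nu)\in\N\times\N^{m-l},\ s+|\nu|\le t-1}.
\]
Round $l$ has three steps.
\begin{enumerate}
\item Try $h=0,1,2,\dots$ until the following linear system has a solution $\lambda$ over $L$, and take any solution:
\begin{equation}\label{eq:key}
\rho(x,h+1)=\sum_{x'\in[n]^{l-1}}\sum_{i=0}^h\lambda_{x,x',i}\,\rho(x',i)\qquad\text{for all }x\in[n]^{l-1}.
\end{equation}
Set $D_l=D_{l-1}-h$.
\item For each $\nu$ with $|\nu|\le D_l$, the values $T_{l-1}(x;i,\nu)$ with $i\le h$ are known. Extend them to all $i<n$ by using, for $s=0,1,\dots$,
\begin{equation}\label{eq:rec}
T_{l-1}(x;h+1+s,\nu)=\sum_{x'}\sum_{i=0}^h\sigma^s(\lambda_{x,x',i})\,T_{l-1}(x';i+s,\nu).
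\end{equation}
\item For these $\nu$, obtain $T_l(x,y;\nu)$ by inverting $M_l$ in
\[
T_{l-1}(x;i,\nu)=\sum_{y\in[n]}\sigma^i(\beta_{l,y})\,T_l(x,y;\nu)\qquad(0\le i<n).
\]
\end{enumerate}
After round $m$, output $T_m$ as the error.

\subsection{Correctness}

Assume $\tau\le t$. Let $A_l=\Span_L\{p(x):x\in[n]^l\}$ and $u_l=\dim A_l$. These spaces are $\sigma$-stable, $A_0=L\mathbf 1$, and \eqref{eq:span} gives $A_l=\overline{A_{l-1}b_l}$. Hence
\[
1=u_0\le u_1\le\dots\le u_m\le t .
\]
We prove by induction that all values computed through round $l$ are correct and that
\begin{equation}\label{eq:inv}
D_l\ge 2t-u_l .
\end{equation}
This holds for $l=0$. Suppose it holds for $l-1$. Since $\sigma$ fixes $p(x)$, equation \eqref{eq:T} gives, for all $s$ and $\nu$,
\begin{equation}\label{eq:row}
\sigma^{-s}\bigl(T_{l-1}(x;i+s,\nu)\bigr)=\bigl\langle p(x)\sigma^i(b_l),\ \sigma^{-s}(cb^\nu)\bigr\rangle .
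\end{equation}

\emph{Step 1 stops, and uses only known values.} Let $h^*=u_l-u_{l-1}$. By Lemma~\ref{grow}, the vectors $p(x')\sigma^i(b_l)$ with $i\le h^*$ span $A_l$. This space contains every $p(x)\sigma^{h^*+1}(b_l)$. By \eqref{eq:row}, the system \eqref{eq:key} is therefore solvable for $h=h^*$. So Step 1 stops at some $h\le h^*$. Every value $T_{l-1}(x;i+s,\nu)$ that it uses satisfies
\[
i+s+|\nu|\le(h^*+1)+(t-1)\le 2t-u_{l-1}\le D_{l-1},
\]
and so is known. Moreover, $D_l\ge 2t-u_{l-1}-h^*=2t-u_l$, which is \eqref{eq:inv}.

\emph{Every solution of \eqref{eq:key} gives a valid recurrence.} By \eqref{eq:key} and \eqref{eq:row}, the vector
\[
p(x)\sigma^{h+1}(b_l)-\sum_{x'}\sum_{i=0}^h\lambda_{x,x',i}\,p(x')\sigma^i(b_l)
\]
is orthogonal to $\sigma^{-s}(cb^\nu)$ whenever $s+|\nu|\le t-1$. By Lemma~\ref{test}(b), it is orthogonal to all these vectors. Using \eqref{eq:row} again and applying $\sigma^s$ gives \eqref{eq:rec} for all $s$ and $\nu$. Thus Steps 2 and 3 compute correct values, and the induction is complete.

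In round $m$ the tuple $\nu$ is empty and $D_m\ge t\ge0$. So the algorithm obtains all of $T_m=E$.

\subsection{Cost and special cases}

Computing $\widehat R$ one mode at a time takes $O(mn^{m+1})$ operations. The indices $s$ and $\nu_j$ matter only modulo $n$, so we keep only those below $n$.

Step 1 then handles at most $(t+1)n^{l-1}$ rows of length at most $n^{m-l+1}$. By \eqref{eq:row} they span a space of dimension at most $t$. Gaussian elimination, taking the rows in order of increasing $i$, costs $O(t^2n^m)$ operations. It expresses each dependent row in terms of at most $t$ earlier rows, and it stops at the first level $i=h+1\ge1$ that contributes no new independent row. Step 2 then costs $O(tn^m)$, and Step 3 costs $O(n^{m+1})$.

The total is $O(mn^m(n+t^2))$. Since $\cS\ne\emptyset$, we have $\delta\le m(n-1)+1$, so the cost is polynomial in the size of the tensor.

Parts (i) and (ii) follow from the designed distances found in Section~1.1. For (iii), let $1\le t\le(1-\kappa)\delta/2$ and $i+j\le2t-1$. Since $0<\kappa<1$,
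\[
i+j-1\le(1-\kappa)\delta-2<(1-\kappa)(\delta-2).
\]
In particular $i+j\le\delta-2$, and
\[
\sum_{w=0}^{j-1}\binom{\delta-2}{w}(q-1)^w\le q^{j-1}\Bigl(2-\frac1q\Bigr)^{\delta-2}=q^{j-1+\kappa(\delta-2)}<q^{(\delta-1)-(i+1)}.
\]
This is Varshamov's sufficient condition for the existence of a linear $[\delta-1,i+1]$ code of distance at least $j+1$. So Roth's code keeps every check with $i+j\le2t-1$, and it has designed distance $2t+1$ in the sense of \eqref{eq:design}. \qed

\section{Proof of Theorem \ref{B}}

We use the notation of Section~\ref{sec:A}, with the pair $(\omega,\eta)$ that defines $\delta^+$ or $\delta^-$.

\emph{Lower bound.} This is Roth's bound, and it holds for every $q$. Suppose a nonzero codeword $E$ has rank $\tau\le\delta-1$. Then $T_0(\nu)=\langle c,b^\nu\rangle$ vanishes for $|\nu|\le\tau-1$. By Lemma~\ref{test}(a) it vanishes for all $\nu$. The matrices $M_j$ are invertible, so $E=0$, a contradiction.

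\emph{Upper bound.} We use the classical interpolation algorithm for polynomial multiplication, which was applied to rank-metric codes in \cite{BNRS}. In both cases of the theorem, the set
\[
\cS'=\{\nu\in\{0,\dots,n-1\}^m:(\omega+\eta\nu)\bmod n\in\cS\}
\]
is closed upwards and contains a point $k$ with $|k|=\delta-1$. Write $L=F(\theta)$. For each $j$, choose a nonzero $v_j\in L^n$ with entries in $\Span_F(1,\theta,\dots,\theta^{k_j})$ such that
\[
\sum_{x\in[n]}v_j[x]\,\sigma^i(\beta_{j,x})=0\qquad(0\le i<k_j).
\]
This is possible because these are $nk_j$ homogeneous $F$-linear equations in $n(k_j+1)$ unknowns.

Put $C[x]=\prod_jv_j[x_j]$, so $C\ne0$. For $\nu\in\{0,\dots,n-1\}^m$, the value $\widehat C(\omega+\eta\nu)$ vanishes unless $\nu\ge k$ coordinatewise, and in that case $\nu\in\cS'$. Hence $C\in\cC(\cS)$.

Write $v_j[x]=P_{j,x}(\theta)$, where $P_{j,x}\in F[X]$ has degree at most $k_j$. Let $P_{j,x}(\infty)$ denote its coefficient of $X^{k_j}$. Choose a set $\Xi$ consisting of $\infty$ and $\delta-1$ elements of $F$. A polynomial of degree at most $\delta-1$ is determined linearly by its values at $\delta-1$ points and its coefficient of $X^{\delta-1}$. Apply this to $\prod_jP_{j,x_j}$. We obtain constants $c_\xi\in L$, independent of $x$, with
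\[
C[x]=\sum_{\xi\in\Xi}c_\xi\prod_{j=1}^mP_{j,x_j}(\xi).
\]
Thus $\trk C\le\delta$. \qed

\section{Proof of Theorem \ref{C}}

We read the error support from the syndrome and then decode erasures. This is the strategy of Metzner and Kapturowski \cite{MK} for interleaved codes; see \cite{RPW} for its rank-metric form.

A \emph{line in direction $k$} of an array is a vector obtained by fixing all indices except $x_k$. Its rank is the $F$-dimension of the span of its entries. Every line of a word of $\cP_m$ or $\cP_{m-1}$ lies in the Gabidulin code $\cP_1$. It is therefore zero or has rank at least $d$.

Let $R=C+E$, where $C\in\cP_m$ and at least two weights of $E$ are at most $d-1$. Fix $j\ge1$. For $\phi\in F^n$, let $E_\phi$ be the linear combination, with coefficients $\phi$, of the slices of $E$ obtained by fixing $x_j$. We claim that
\begin{equation}\label{eq:slice}
E_\phi\in\cP_{m-1}\quad\Longrightarrow\quad E_\phi=0 .
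\end{equation}
Choose $k\ne j$ with $w_k(E)\le d-1$. If $k=0$, every line of $E_\phi$ has rank at most $d-1$. If $k\ge1$, the entries of a line of $E_\phi$ in direction $k$ are the images of the $k$-slices of $E$ under one $F$-linear map. So each such line has rank at most $w_k(E)\le d-1$. In either case, if $E_\phi\in\cP_{m-1}$, then all its lines in some direction vanish. This proves \eqref{eq:slice}.

Since $C_\phi\in\cP_{m-1}$, it follows that
\[
\mathcal N_j:=\{\phi\in F^n:R_\phi\in\cP_{m-1}\}=\{\phi\in F^n:E_\phi=0\}.
\]
This space can be computed from $R$ by linear algebra, and its codimension is $w_j(E)$. The decoder computes every $\mathcal N_j$ and picks $j\ge1$ for which the codimension is at most $d-1$. Such a $j$ exists by hypothesis. It then solves the linear system
\[
R-E'\in\cP_m,\qquad E'_\phi=0\quad\text{for all }\phi\in\mathcal N_j .
\]
The error $E$ is a solution. The difference of two solutions is a codeword with $w_j\le d-1$. Its lines in direction $j$ have rank less than $d$, so it is zero. Hence $E$ is the only solution.

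For sharpness, take $v\in\cP_1$ of rank $d$. The nonzero codeword $C[x]=\prod_jv[x_j]$ has $w_1=\dots=w_m=d$, and it has the same syndrome as the zero error. If $d\ge2$, it is also the difference of two arrays with $w_1\le d-1$. These are distinct errors with the same syndrome. \qed

\section{Proof of Theorem \ref{D}}

The checks below are iterated sums twisted by the Frobenius map. They are a discrete analogue of the iterated integrals used, with Wronskian degree bounds, in recent identity tests \cite{HD}. The use of spaces of left derivatives goes back to Nisan \cite{Nis}.

Put $r=mt+1$ and $B=\binom{r+1}{2}$. Until Section~\ref{sec:small}, assume that $q>B+1$, that is, $e=1$.

\subsection{The code}

Let $g$ be a primitive element of $L$. Its norm $\gamma\in F$ has order $q-1>B$. In this section, $\sigma$ is the automorphism of $K=L(z)$ that acts on $L$ by $y\mapsto y^q$ and sends $z$ to $gz$. Write $\sigma^i(z)=g_iz$. Then $\sigma^n$ fixes $L$ and sends $z$ to $\gamma z$.

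For $E\in L^{[n]^m}$ and $N\ge0$, define
\begin{equation}\label{eq:y}
y_N(E)=\sum_{0\le i_1<\dots<i_m<N}\frac{\widehat E(i_1,\dots,i_m)}{(g_{i_1}z-1)\cdots(g_{i_m}z-1)}\in K .
\end{equation}
The code is
\[
\mathcal D=\{C\in L^{[n]^m}:y_N(C)=0\text{ for }0\le N<2r\}.
\]
Let $\Delta_N=\prod_{i<N}(g_iz-1)$. Then $\Delta_Ny_N(E)$ is a polynomial of degree at most $N-m$, and it is zero for $N<m$. Its coefficients are $L$-linear in $E$. So the redundancy of $\mathcal D$ is at most
\[
n\sum_{N=m}^{2r-1}(N-m+1)=n\binom{m(2t-1)+3}{2}.
\]

We now express the checks through a single operator. Let $\cT_k=F^{[n]^k}$ and $\cT=\bigoplus_{k=0}^m\cT_k$. Let $\varepsilon$ be the projection onto $\cT_0=F$. For $a\in[n]$, define $\partial_a:\cT_k\to\cT_{k-1}$ by $(\partial_aG)[x]=G[a,x]$, with $\partial_a\cT_0=0$. Extend these maps $K$-linearly to $K\otimes\cT$, where tensor products are over $F$, and let $\sigma$ act entrywise. Put
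\[
\Lambda_i=1+\frac{1}{g_iz-1}\sum_{a\in[n]}\sigma^i(\beta_a)\,\partial_a,\qquad \Phi=\sigma^{-1}\circ\Lambda_0 .
\]
The map $\Phi$ is a $\sigma^{-1}$-semilinear bijection, and $\sigma^N\Phi^N=\Lambda_{N-1}\cdots\Lambda_0$. Hence
\[
y_N(H)=\sigma^N\bigl(\varepsilon(\Phi^NH)\bigr)=\varepsilon(\Lambda_{N-1}\cdots\Lambda_0H)
\]
is a $K$-linear form on $K\otimes\cT$. Expanding the product shows that it agrees with \eqref{eq:y} on $L\otimes\cT_m=L^{[n]^m}$. By definition,
\begin{equation}\label{eq:shift}
y_N(\Phi^iH)=\sigma^{-i}\bigl(y_{N+i}(H)\bigr).
\end{equation}

\subsection{Invariant subspaces of small degree}

The \emph{degree} of a rational function in lowest terms is the larger of the degrees of its numerator and denominator.

\begin{lemma}\label{scalar}
Suppose that $h\in K$ has degree at most $B$ and that $\sigma h-h=\lambda/(z-1)$ with $\lambda\in L$. Then $\lambda=0$ and $h\in F$.
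\end{lemma}

\begin{proof}
The map $\pi(\xi)=\xi^q/g$ permutes $L$, and $\sigma(z-\xi)=g(z-\pi(\xi))$. So $h$ has a pole at $\xi$ exactly when $\sigma h$ has a pole at $\pi(\xi)$. Since $\pi^n(\xi)=\xi/\gamma$, the cycle $O$ of $\pi$ through $1$ has more than $B$ elements.

Let $\Pi$ be the set of poles of $h$ in $O$. It has at most $B$ elements, so $\Pi\ne O$. If $\Pi$ were nonempty, then $\Pi$ and $\pi(\Pi)$ would be distinct sets of equal size. Their symmetric difference would contain at least two points, each a pole of $\sigma h-h$. This is impossible. So $\Pi$ is empty, neither $h$ nor $\sigma h$ has a pole at $1$, and $\lambda=0$.

Now $\sigma h=h$, so $h(\gamma z)=h(z)$. Assume $h\ne0$. The nonzero zeros of $h$, in an algebraic closure, form a set of at most $B$ points that is invariant under multiplication by $\gamma$. This set must be empty, and the same holds for the poles. So $h=cz^k$ with $|k|\le B$ and $\gamma^k=1$. Hence $k=0$, and $\sigma c=c$ gives $c\in F$.
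\end{proof}

Call an $F$-subspace $V\subseteq\cT$ \emph{closed} if $\partial_aV\subseteq V$ for all $a$. In that case $\Phi$ maps $K\otimes V$ bijectively to itself. The degree of a row of a polynomial matrix is the largest degree of its entries, taken to be $0$ for a zero row.

\begin{lemma}\label{rigid}
Let $V$ be closed, and let $M\subseteq K\otimes V$ be a $K$-subspace with $\Phi M\subseteq M$. Suppose that, in an $F$-basis of $V$, the space $M$ is the row space or the kernel of a matrix over $L[z]$ whose row degrees sum to at most $B$. Then $M=K\otimes W$ for a closed subspace $W\subseteq V$.
\end{lemma}

\begin{proof}
The hypothesis does not depend on the $F$-basis. Choose a basis $G_1,G_2,\dots$ adapted to the filtration of $V$ by the spaces $V\cap(\cT_0\oplus\dots\oplus\cT_k)$. Then $\partial_aG_i\in\Span_F(G_1,\dots,G_{i-1})$. Take the reduced echelon basis of $M$,
\[
H_p=G_p+\sum_{i<p,\ i\notin I}h_{p,i}\,G_i\qquad(p\in I),
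\]
where $I$ is the set of pivots. By Cramer's rule, each $h_{p,i}$ is, up to sign, a quotient of two minors of the given matrix. So it has degree at most $B$.

We show by induction on $p\in I$ that $H_p\in V$, and that every $\partial_aH_p$ lies in
\[
W_p:=\Span_F\{H_{p'}:p'\in I,\ p'<p\}.
\]
This proves the lemma. By the induction hypothesis, $W_p$ is a closed subspace of $V$.

The vector $\Phi H_p-H_p$ lies in $M$ and involves only $G_1,\dots,G_{p-1}$. It therefore lies in $K\otimes W_p$. Applying $\sigma$ gives
\begin{equation}\label{eq:quot}
\sigma H_p-H_p=\frac1{z-1}\sum_a\beta_a\,\partial_aH_p\qquad\text{in }K\otimes(V/W_p).
\end{equation}
Omit from the basis $(G_i)$ the vectors $G_{p'}$ with $p'\in I$ and $p'<p$. The remaining classes form a basis of $V/W_p$. The maps $\partial_a$ are still strictly triangular in this basis, because each omitted $G_{p'}$ is congruent to an $F$-combination of earlier vectors. The coordinates of $H_p$ in this basis are the $h_{p,i}$, one $1$, and zeros.

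Consider these coordinates in order of decreasing index. Suppose that those of index greater than $i$ lie in $F$, and let $h$ be the one of index $i$. By triangularity, the $i$-th coordinate $\lambda_a$ of $\partial_aH_p$ lies in $F$. Equation \eqref{eq:quot} gives
\[
\sigma h-h=\frac{\sum_a\beta_a\lambda_a}{z-1}.
\]
By Lemma~\ref{scalar}, $h\in F$ and $\sum_a\beta_a\lambda_a=0$. Since $\beta$ is a basis of $L/F$, every $\lambda_a$ is zero. Continuing through all indices shows that $H_p\in V$ and $\partial_aH_p\in W_p$.
\end{proof}

Write $Y(H)=(y_0(H),\dots,y_r(H))\in K^{r+1}$.

\begin{lemma}\label{moore}
\begin{enumerate}
\item[(a)] If $V$ is closed and $\dim V\le r+1$, then $Y$ is injective on $K\otimes V$.
\item[(b)] Let $E\in L\otimes\cT$, and let $V$ be the smallest closed subspace with $E\in L\otimes V$. If $\dim V\le r$, then $E,\Phi E,\dots,\Phi^{r-1}E$ span $K\otimes V$.
\end{enumerate}
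\end{lemma}

\begin{proof}
(a) Let $Z_k=\{H\in K\otimes V:y_N(H)=0\text{ for all }N<k\}$. These spaces decrease, and $Z_{k+1}=Z_1\cap\Phi^{-1}Z_k$ by \eqref{eq:shift}. So the chain is constant from its first repetition onwards. Hence $Z_{r+1}=Z_{r+2}$, which gives $\Phi Z_{r+1}\subseteq Z_{r+1}$.

The space $Z_{r+1}$ is the kernel of the matrix with rows $\Delta_Ny_N$ for $0\le N\le r$. Row $N$ is polynomial of degree at most $N$, and $\sum_{N\le r}N=B$. By Lemma~\ref{rigid}, $Z_{r+1}=K\otimes W$ with $W$ closed. We have $\varepsilon W=0$, since $y_0=\varepsilon$. Every entry of an element $G\in W$ has the form $\varepsilon(\partial_{x_k}\cdots\partial_{x_1}G)$ and so is zero. Hence $W=0$.

(b) The spaces $\Span_K(E,\dots,\Phi^{k-1}E)$ grow strictly until they are $\Phi$-stable. So $M=\Span_K(E,\dots,\Phi^{r-1}E)$ is $\Phi$-stable. The vector
\[
\sigma^{-i}(\Delta_i)\,\Phi^iE=\sigma^{-i}(\Delta_i\Lambda_{i-1}\cdots\Lambda_0E)
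\]
has polynomial coordinates of degree at most $i$. By Lemma~\ref{rigid}, $M=K\otimes W$ with $W\subseteq V$ closed. Then $E\in(K\otimes W)\cap(L\otimes V)=L\otimes W$, so $W=V$ by minimality.
\end{proof}

\subsection{The decoder}

Let $\ttr E\le t$. Let $V_m\subseteq\cT_m$ be the span of the $n$ components of $E$ in a basis of $L/F$, and put $V_{k-1}=\sum_a\partial_aV_k$. Then $V=\bigoplus_{k=0}^mV_k$ is the smallest closed subspace with $E\in L\otimes V$. For $k\ge1$, the space $V_k$ is the row space of one of the matrices that define $\ttr E$. So $\dim V_k\le t$, and $\dim V\le mt+1=r$.

The received word reveals $y_0(E),\dots,y_{2r-1}(E)$. By \eqref{eq:shift}, the decoder can compute $Y(\Phi^iE)$ for $0\le i<r$. By Lemma~\ref{moore}(b), these vectors span
\[
U=Y(K\otimes V).
\]
Set $V_{-1}=0$. We claim that, for $0\le k\le m$,
\begin{equation}\label{eq:Vk}
V_k=\{G\in\cT_k:\ \partial_aG\in V_{k-1}\text{ for all }a,\ \text{ and }\ Y(G)\in U\}.
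\end{equation}
The inclusion $\subseteq$ is clear. Conversely, let $G$ belong to the right side. Then $V+FG$ is closed and has dimension at most $r+1$. By Lemma~\ref{moore}(a), $Y$ is injective on $K\otimes(V+FG)$. So $Y(G)\in U$ forces $G\in(K\otimes V)\cap\cT_k=V_k$.

The decoder computes $V_0,V_1,\dots,V_m$ in turn from \eqref{eq:Vk}. It then finds $E$ as the element of $L\otimes V_m$ with the known value $Y(E)$. This element is unique by Lemma~\ref{moore}(a).

All steps take polynomial time. The forms $y_N$ are computed by applying $\Lambda_0,\Lambda_1,\dots$ in turn. Equations for $U$ come from an $r\times(r+1)$ matrix of rational functions of degree $O(r)$, so they can be taken with polynomial coefficients of degree $r^{O(1)}$. After clearing denominators and comparing coefficients, \eqref{eq:Vk} is an $F$-linear system with at most $nt$ unknowns and polynomially many equations. The last step is an $L$-linear system with at most $t$ unknowns.

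\subsection{Small fields and the lower bound}\label{sec:small}

For general $q$, construct $\mathcal D$ over the base field $\mathbb F_{q^e}$ and keep the tensors whose entries lie in $F$. This multiplies the redundancy by at most $e$. Matrix ranks do not change under field extension, so the same decoder applies.

Finally, let $t\le n$. For $1\le j\le m-1$ and $x\in[n]$, choose matrices $P_j[x]\in F^{t\times t}$, subject only to $P_j[1]$ being the identity. Define
\[
E[x_0,\dots,x_m]=\bigl(P_1[x_1]\cdots P_{m-1}[x_{m-1}]\bigr)_{x_0,x_m}\qquad\text{if }x_0,x_m\le t,
\]
and let the other entries be zero. Then $\ttr E\le t$. Setting all but one of $x_1,\dots,x_{m-1}$ equal to $1$ recovers each $P_j[x]$ from $E$. We thus obtain $q^{(m-1)(n-1)t^2}$ distinct errors. A code that corrects them all must give them distinct syndromes, so its redundancy is at least $(m-1)(n-1)t^2$. \qed

\begin{thebibliography}{99}
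\bibitem{ALN} G.~N. Alfarano, F.~J. Lobillo and A.~Neri, \emph{Roos bound for skew cyclic codes in Hamming and rank metric}, arXiv:2002.02327.
\bibitem{BCF} E.~Byrne, A.~Couvreur and L.~Fran\c{c}ois, \emph{Decoding algorithms for tensor codes}, arXiv:2604.16105 (2026).
\bibitem{BNRS} E.~Byrne, A.~Neri, A.~Ravagnani and J.~Sheekey, \emph{Tensor representation of rank-metric codes}, arXiv:1904.05227.
\bibitem{FS} M.~A. Forbes and A.~Shpilka, \emph{On identity testing of tensors, low-rank recovery and compressed sensing}, STOC 2012, 163--172; arXiv:1111.0663.
\bibitem{Gab} E.~M. Gabidulin, \emph{Theory of codes with maximum rank distance}, Problems Inform. Transmission 21 (1985), 1--12.
\bibitem{MK} J.~J. Metzner and E.~J. Kapturowski, \emph{A general decoding technique applicable to replicated file disagreement location and concatenated code decoding}, IEEE Trans. Inform. Theory 36 (1990), 911--917.
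\bibitem{Mun} J.~M. Mu\~noz, \emph{Decoding up to Hartmann--Tzeng and Roos bounds for rank codes}, arXiv:2409.05534.
\bibitem{Nis} N.~Nisan, \emph{Lower bounds for non-commutative computation}, STOC 1991, 410--418.
\bibitem{RPW} J.~Renner, S.~Puchinger and A.~Wachter-Zeh, \emph{Decoding high-order interleaved rank-metric codes}, ISIT 2021.
\bibitem{Roth} R.~M. Roth, \emph{Tensor codes for the rank metric}, IEEE Trans. Inform. Theory 42 (1996), 2146--2157.
\bibitem{HD} \emph{Hitting sets from derivations: Waring rank and noncommutative ABPs}, arXiv:2609.34436 (2026).
\bibitem{EM} \emph{Explicit matrix hitting points for noncommutative algebraic branching programs}, arXiv:2610.37677 (2026).
\end{thebibliography}

\end{document}
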